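\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{{\mathbb Q}}
\def\Der{\mathrm{Der}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\B{B\mathrm{aut}_1}
\def\g{\mathfrak g}
\def\kk{\mathfrak k}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cl}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Gottlieb Groups and Classifying Spaces]{Rational Gottlieb Groups and the Lusternik--Schnirelmann Category of Classifying Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
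\subjclass[2020]{55P62, 55M30, 55R35}

\begin{abstract}
Let $X$ be a simply-connected rational space of finite type. We prove that the total dimension of the Gottlieb group $G_*(X)$ is at most the Lusternik--Schnirelmann category of $\B(X)$. This bound is attained for every finite value of the category. We also prove that $G_*(X)=0$ whenever $\B(X)$ has finite category and is not elliptic, and whenever $\B(X)$ is rationally an even-dimensional sphere. For $S^{2n}$, Bai, Liu and Zha had obtained vanishing above degree $2n-1$. The proofs combine a restriction on the ideals of $\pi_*(\Omega\B(X))$ with a sharp lower bound for the kernel of the evaluation map.
\end{abstract}

\keywords{Rational homotopy theory, classifying spaces, Gottlieb groups, Lusternik--Schnirelmann category, derivations, depth.}

\maketitle

\section{Introduction}

Fibrations with fibre $X$ over simply-connected bases are classified by maps to $\B(X)$, where $\mathrm{aut}_1(X)$ is the monoid of self-maps homotopic to the identity \cite{M,St}. The image of the connecting homomorphism of the universal fibration is the Gottlieb group $G_*(X)\subset\pi_*(X)$. It is also the image of the evaluation map $\pi_*(\mathrm{aut}_1(X))\to\pi_*(X)$ \cite{G}.

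Schlessinger asked which rational homotopy types occur as $\B(X)$ (see \cite[p.~519]{FHT}). Gottlieb groups enter this question as follows. If a non-contractible $X$ is $\pi$-finite, that is, has finitely many nonzero homotopy groups, then its top rational homotopy group consists of Gottlieb elements. Hence a vanishing theorem for $G_*(X)$ rules out $\pi$-finite realizations, and also constrains all the others.

Lupton and Smith \cite{LS} showed for $n\leq3$ that $\B(X)\simeq_\Q S^{2n}$ forces $G_k(X)=0$ for $k>2n-1$. They also showed that $G_*(X)=0$ when $\B(X)$ is a wedge of several $3$-spheres. Bai and Liu \cite{BL} extended the first result to $n=4,5$, and Bai, Liu and Zha \cite[Theorem 1.1]{BLZ} extended it to all $n$. The same authors studied products of Eilenberg--MacLane spaces in \cite{BLZ,BLZ2}. In another direction, Gatsinzi \cite{Ga} proved that the classifying space has infinite category for several classes of fibres.

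Here we place the theorem on even spheres in a general inequality. F\'elix and Halperin \cite{FH} bounded $\dim G_*(X)$ by the category of $X$. Our main result bounds it by the category of the classifying space. Recall that a rational space is \emph{elliptic} if its total homotopy and homology are both finite-dimensional.

\begin{theorem}\label{thm1}
Let $X$ be a simply-connected rational space of finite type. Then
$$\dim G_*(X)\leq\cat\B(X).$$
If $\B(X)$ has finite category and is not elliptic, then $G_*(X)=0$.
\end{theorem}

The inequality is sharp, since $X=K(\Q^c,2n)$ has $\B(X)\simeq_\Q(S^{2n+1})^c$. The second assertion applies to every rationally hyperbolic finite complex.

Theorem \ref{thm1} contains \cite[Theorem 1.1]{BLZ}. Indeed, $S^{2n}$ has category one, while a nonzero Gottlieb element of degree $4n-2$ would force another of degree $2n-1$. The next theorem removes the remaining degree $2n-1$.

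\begin{theorem}\label{thm2}
Suppose that $\B(X)$ has finite category, and that $\pi_q(\B(X))\neq0$ for exactly one odd integer $q$. Then $G_k(X)=0$ for $k\neq q-1$. If moreover $\pi_q(\B(X))$ is spanned by Whitehead products, then $G_*(X)=0$. In particular, for every $n\geq1$,
$$\B(X)\simeq_\Q S^{2n}\quad\Longrightarrow\quad G_*(X)=0.$$
\end{theorem}

We deduce Theorem \ref{thm1} from two results that make no assumption on the category. The first determines which Lie algebras of finite depth (Definition \ref{depth}) can be subideals of $\pi_*(\Omega\B(X))$ when $G_*(X)\ne0$. A \emph{subideal} is a graded subalgebra joined to the whole Lie algebra by a finite chain of subalgebras, each an ideal in the next.

\begin{theorem}\label{thm3}
A positively graded Lie algebra of finite depth is a subideal of $\pi_*(\Omega\B(X))$ for some $X$ with $G_*(X)\neq0$ if and only if it is finite-dimensional.
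\end{theorem}

The second compares the kernel of the evaluation map with its image.

\begin{theorem}\label{thm4}
Let $e$ be the least integer with $\pi_e(X)\neq0$, and let $\kappa_j$ be the dimension of the kernel of the evaluation map $\pi_j(\mathrm{aut}_1(X))\to\pi_j(X)$. If $n>e$ and $G_n(X)\neq0$, then
$$\sum_{k\leq n}\dim G_k(X)\leq1+\sum_{j=1}^{n-e}\kappa_j.$$
Consequently, either $G_*(X)=G_e(X)$ or $\dim\pi_*(\B(X))\geq2\dim G_*(X)-1$.
\end{theorem}

Both inequalities are equalities for $X=S^e_\Q\times K(\Q^r,n)$ with $e$ odd and $n>e$. Theorem \ref{thm4} also implies the other two theorems of \cite{BLZ}; see Remark \ref{recover}. We record some concrete cases of vanishing.

\begin{corollary}\label{cor}
We have $G_*(X)=0$ if $\B(X)$ has the rational homotopy type of
\begin{enumerate}
\item a wedge of spheres other than a single odd-dimensional sphere;
\item a power $(S^{2n})^r$, or a closed simply-connected $4$-manifold with $b_2\neq1$;
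\item the total space of a fibration whose fibre is a simply-connected, rationally hyperbolic finite complex.
\end{enumerate}
\end{corollary}

Our starting point is an idea of Bai, Liu and Zha \cite[Lemma 3.2]{BLZ}, \cite[Section 4]{BLZ2}. They extend a derivation cycle to a module map on part of an acyclic closure, in a range where no obstruction occurs, and obtain dimension estimates from the constant terms. We allow the obstructions to be nonzero. Their interaction with the Lie bracket gives Theorems \ref{thm2} and \ref{thm3}, and counting them gives Theorem \ref{thm4}. For Theorem \ref{thm3} we also use the methods of depth theory \cite{FHJLT,FHLT,poly}.

\subsection*{Convention.} The space $X$ is always simply-connected, rational and of finite type. As in \cite{LS}, the classifying space is formed after rationalizing $X$. We do not assume that $\B(X)$ has finite type. Spaces are replaced by CW approximations when needed, and a point has category zero.

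\subsection*{Organization.} Section 2 fixes notation and states the results that we quote. Section 3 develops the obstruction theory for derivations, and Section 4 treats Lie algebras of finite depth. The results above are proved in Section 5.

\section{Preliminaries}

We follow \cite{FHT} for rational homotopy theory. Let $A=(\Lambda V,d)$ be the Sullivan minimal model of $X$, with augmentation ideal $A^+$. Thus $V=V^{\geq2}$ has finite type and $dV\subset A^+\cdot A^+$.

Let $T_k$ be the space of derivations of $A$ that lower degree by $k\in\mathbb Z$. With the graded commutator and $D=[d,-]$, the sum $T=\bigoplus_kT_k$ is a differential graded Lie algebra. It is a left $A$-module by $(a\theta)(b)=a\,\theta(b)$, and
\begin{equation}\label{leibniz}
\begin{split}
D(a\theta)&=(da)\theta+(-1)^{|a|}aD\theta,\\
[\theta,a\eta]&=\theta(a)\eta+(-1)^{|a||\theta|}a[\theta,\eta].
\end{split}
\end{equation}
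We write $\cl\theta$ for the class of a cycle $\theta$, and put $\g=H_{\geq1}(T)$.

For $\theta\in T_k$, let $\ev(\theta)\colon V^k\to\Q$ be the restriction of $\theta$. The map $\ev$ vanishes on $A^+T$ and, by minimality, on boundaries. Let $\kk$ be the kernel of the induced map $\ev\colon\g\to\Hom(V,\Q)$. It is a subalgebra, because $\ev(\theta)=0$ means that $\theta$ preserves $A^+$.

\begin{theorem}[{\cite[\S11]{S}, \cite[Proposition 29.8]{FHT}}]\label{model}
There is an isomorphism of graded Lie algebras $\g\cong\pi_*(\Omega\B(X))$. Under $\pi_*(X)\cong\Hom(V,\Q)$, the Gottlieb group $G_*(X)$ corresponds to $\ev(\g)$.
\end{theorem}

In particular $\kappa_j=\dim\kk_j$. Also, $G_m(X)\neq0$ if and only if $\theta(y)=1$ for some cycle $\theta\in T_m$ and some $y\in V^m$.

\begin{theorem}[{\cite[Theorem 28.6, \S32, Proposition 29.8]{FHT}}]\label{catfacts}
Let $Y$ and $Y'$ be simply-connected rational spaces.
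\begin{enumerate}
\item If a map $Y'\to Y$ is injective on homotopy groups, then $\cat Y'\leq\cat Y$.
\item If $\cat Y$ and $\dim\pi_*(Y)$ are finite, then $Y$ is elliptic and
$$\dim\pi_{\rm even}(Y)\leq\dim\pi_{\rm odd}(Y)\leq\cat Y.$$
\item If $Y$ has finite type, then $\dim G_*(Y)\leq\cat Y$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Lemma 1.1]{H}; see also \cite[Section 2]{LS}}]\label{split}
If $v\in V$ is a cocycle and $\theta(v)=1$ for some cycle $\theta\in T$, then $A\cong(\Lambda v,0)\otimes(\Lambda V',d')$ for a Sullivan minimal algebra $(\Lambda V',d')$.
\end{theorem}

Finally, let $P=(A\otimes C,d)$ be the acyclic closure of $A$, which models the path fibration of $X$ \cite[\S\S14--15]{FHT}. Here $C=\Lambda\overline V$ with $\overline V^{\,i}\cong V^{i+1}$. We have $H(P)=\Q$ and $dP\subset A^+\otimes C$, and $d\overline v-v$ is decomposable for $v\in V$. Since $A^1=0$,
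\begin{equation}\label{lower}
d(C^r)\subset A^+\otimes C^{\leq r-1}.
\end{equation}
Hence the spaces $P_r=A\otimes C^{\leq r}$ are differential submodules of $P$, with $P_{-1}=0$ and $P_0=A$.

\section{Structural results on the module of derivations}

\begin{definition}
Let $Q$ be a differential graded $A$-module. A \emph{morphism of degree $k$} is a linear map $\Phi\colon Q\to T$ such that
$$\Phi(Q^i)\subset T_{k-i},\qquad\Phi(aq)=(-1)^{k|a|}a\Phi(q),\qquad D\Phi=(-1)^k\Phi d.$$
For $r\geq0$, let $Z(r)\subset\g$ be the graded subspace of classes $\cl{\Phi(1)}$, where $\Phi\colon P_r\to T$ is a morphism of positive degree.
\end{definition}

A morphism on $P_0$ is the same thing as a cycle of $T$, so $Z(0)=\g$. Let $r\geq1$, and let $\Phi\colon P_{r-1}\to T$ be a morphism of degree $k$. By \eqref{lower}, each $c\in C^r$ defines an \emph{obstruction}
$$o_c(\Phi)=\cl{\Phi(dc)}\in H_{k-r-1}(T).$$
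The morphism $\Phi$ extends to $P_r$ if and only if all its obstructions vanish.

\begin{lemma}\label{homotopy}
Let $\Phi\colon P_{r-1}\to T$ be a morphism of degree $k$.
\begin{enumerate}
\item If $\Phi(1)$ is a boundary, then some morphism that vanishes on $P_0$ has the same degree and the same obstructions as $\Phi$.
\item If $H_j(T)=0$ for $k-r+1\leq j\leq k$, then all obstructions of $\Phi$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Phi$ vanishes on $P_{i-1}$, where $0\leq i\leq r-1$. Then $\Phi(C^i)$ consists of cycles of degree $k-i$. If they are boundaries, choose an $A$-linear map $h\colon P_{r-1}\to T$ of degree $k+1$ with $Dh=\Phi$ on $C^i$ and $h(C^j)=0$ for $j\neq i$. The morphism $\Phi-Dh-(-1)^khd$ vanishes on $P_i$ and has the same obstructions as $\Phi$. The case $i=0$ proves (1), and induction on $i$ proves (2).
\end{proof}

For $\theta\in T$, define $\widetilde\theta\colon P\to P$ by $\widetilde\theta(a\otimes c)=\theta(a)\otimes c$.

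\begin{lemma}\label{commutator}
Let $\theta\in T_m$ be a cycle, let $1\leq r\leq m-1$, and let $\Phi\colon P_{r-1}\to T$ be a morphism of degree $k$. Then
$$(\theta*\Phi)(p)=[\theta,\Phi(p)]-(-1)^{mk}\Phi(\widetilde\theta p)$$
defines a morphism $P_{r-1}\to T$ of degree $m+k$, whose value at $1$ is $[\theta,\Phi(1)]$. If $r<m-1$ and $c\in C^r$, then
\begin{equation}\label{equivariant}
o_c(\theta*\Phi)=[\cl\theta,o_c(\Phi)].
\end{equation}
If $r=m-1$ and $y\in V^m$, then
\begin{equation}\label{defect}
o_{\overline y}(\theta*\Phi)=[\cl\theta,o_{\overline y}(\Phi)]-(-1)^{mk}\theta(y)\cl{\Phi(1)}.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in A$, formula \eqref{leibniz} gives
\begin{align*}
[\theta,\Phi(ap)]&=(-1)^{k|a|}\theta(a)\Phi(p)+(-1)^{(m+k)|a|}a[\theta,\Phi(p)],\\
(-1)^{mk}\Phi(\widetilde\theta(ap))&=(-1)^{k|a|}\theta(a)\Phi(p)+(-1)^{mk+(m+k)|a|}a\Phi(\widetilde\theta p).
\end{align*}
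Subtracting shows that $\theta*\Phi$ is $A$-linear. It is therefore enough to check compatibility with the differentials on $c\in C^{\leq r-1}$. Here $\widetilde\theta c=0$, and $\widetilde\theta dc=0$ because $|dc|<m$. Thus
$$D(\theta*\Phi)(c)=(-1)^{m+k}[\theta,\Phi(dc)]=(-1)^{m+k}(\theta*\Phi)(dc).$$

If $c\in C^r$ and $r<m-1$, then again $\widetilde\theta dc=0$, which gives \eqref{equivariant}. If $y\in V^m$, then $d\overline y-y$ is decomposable of degree $m$, so it involves no generator in $V^{\geq m}$. Hence $\widetilde\theta d\overline y=\theta(y)\in\Q$, which gives \eqref{defect}.
\end{proof}

The next lemma says that extendable classes commute with obstructions.

\begin{lemma}\label{pairing}
Let $r\geq1$, and let $\Phi\colon P_i\to T$ and $\Psi\colon P_{r-1}\to T$ be morphisms of degrees $k,l\geq r+2$. Assume that either
\begin{enumerate}
\item $i=r$, or
\item $i=r-1$ and $\Psi(1)$ is a boundary.
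\end{enumerate}
Then $[\cl{\Phi(1)},o_c(\Psi)]=0$ for every $c\in C^r$.
\end{lemma}

\begin{proof}
In case (1), put $Q=P_{r-1}$. In case (2), Lemma \ref{homotopy} lets us assume that $\Psi$ factors through $Q=P_{r-1}/P_0$. In both cases $Q=A\otimes W$ is semifree, with $W=W^{\geq0}$ in (1) and $W=W^{\geq1}$ in (2). Let $z\in A^+Q$ be the image of $dc$, a cycle of degree $r+1$.

Since $Q$ is semifree, $P\otimes_AQ\to\Q\otimes_AQ$ is a quasi-isomorphism. It sends $1\otimes z$ to zero. Hence $1\otimes z=du$ for some $u\in(P\otimes_AQ)^r$. The lower bound on the degrees of $W$ shows that $u\in P_i\otimes_AQ$.

For $p\in P_i$ and $q\in Q$ with $|p|+|q|\leq r+1$, put
$$\beta(p\otimes q)=(-1)^{l|p|}[\Phi(p),\Psi(q)].$$
If $a\in A$ and $|a|+|p|+|q|\leq r+1$, then the derivations $\Phi(p)$ and $\Psi(q)$ have degree greater than $|a|$, so both annihilate $a$. By \eqref{leibniz}, $\beta(pa\otimes q)=\beta(p\otimes aq)$. Thus $\beta$ is well defined on $(P_i\otimes_AQ)^{\leq r+1}$. Since $D$ is a derivation of the bracket, $D\beta=(-1)^{k+l}\beta d$ in degrees at most $r$. Therefore
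$$[\Phi(1),\Psi(dc)]=\beta(du)=(-1)^{k+l}D\beta(u)$$
is a boundary.
\end{proof}

\begin{lemma}\label{abelian}
If $G_m(X)\neq0$, then any two elements of $Z(m-1)$ of degree greater than $m$ have zero bracket.
\end{lemma}

\begin{proof}
Choose a cycle $\theta\in T_m$ and $y\in V^m$ with $\theta(y)=1$. Let $\Phi,\Phi'\colon P_{m-1}\to T$ be morphisms of degree greater than $m$, and put $\Psi=\theta*(\Phi'|_{P_{m-2}})$. The obstructions of $\Phi'|_{P_{m-2}}$ vanish, so \eqref{defect} gives $o_{\overline y}(\Psi)=\pm\cl{\Phi'(1)}$. Now apply Lemma \ref{pairing}(1) with $r=m-1$.
\end{proof}

We turn to a dimension estimate. Let $e$ be the least degree of $V$, and put $g_k=\dim G_k(X)$ and $\lambda_r=\dim C^r$. Thus $\lambda_r=0$ for $r<0$.

\begin{lemma}\label{count}
Let $2\leq i\leq n$, and suppose that $\kappa_j$ is finite for $1\le j\leq n-e$. Then
$$\sum_{k\leq n}g_k\lambda_{k-i}\leq\dim V^i+\sum_{j=1}^{n-e}\kappa_j\lambda_{j-i+1}.$$
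\end{lemma}

\begin{proof}
Let $\Der(A,P)$ be the complex of derivations from $A$ to $P$, with differential $\delta\phi=d\phi-(-1)^{|\phi|}\phi d$. We regard $C\otimes T$ as a subcomplex, where $c\otimes\theta$ sends $a$ to $c\,\theta(a)$. On this subcomplex $\delta=\delta_0+\delta_1$, where
\begin{equation}\label{delta}
\begin{split}
\delta_0(c\otimes\theta)&=(-1)^{|c|}c\otimes D\theta,\\
\delta_1(C^r\otimes T_k)&\subset C^{<r}\otimes(A^+T)_{\leq k-e}.
\end{split}
\end{equation}
Maps of the form $1\otimes f$ will be applied without signs.

We first claim that if a cycle $\phi\in C\otimes T$ of degree $i$ vanishes on $V^i$, then $(1\otimes\ev)\phi=0$. Such a $\phi$ takes values in the acyclic ideal $P^+$. By induction on the degree of $v\in V$, we can solve
$$d\psi(v)=\phi(v)+(-1)^{i+1}\psi(dv),\qquad\psi(v)\in P^+,$$
since the right side is a cycle in $P^+$. This gives $\psi\in\Der(A,P)$ with $\phi=\delta\psi$. Now $d\psi(v)\in A^+\otimes C$, and $\psi(dv)\in A^+\otimes C$ because $dv$ is decomposable. Hence $\phi(V)\subset A^+\otimes C$, as claimed.

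Choose spaces of cycles $\Gamma_k\subset T_k$ which $\ev$ maps isomorphically onto $G_k(X)$. For $j\geq1$, choose linear maps $p\colon T_j\to\kk_j$ and $h\colon T_j\to T_{j+1}$ such that $p(\zeta)=\cl\zeta$ for every cycle $\zeta$ with $\ev\zeta=0$, and $Dh\zeta=\zeta$ for every boundary $\zeta$.

Let $x=\sum_{r=0}^{n-i}x_r$ with $x_r\in C^r\otimes\Gamma_{i+r}$. We define $\phi_r\in C^r\otimes T_{i+r}$ by descending induction on $r$, starting at $r=n-i$. Let $z_r$ be the component of $\delta(\sum_{s>r}\phi_s)$ in $C^r\otimes T_{i+r-1}$, and put
$$\phi_r=x_r-(-1)^r(1\otimes h)z_r.$$
By \eqref{delta}, $z_r$ lies in $C^r\otimes A^+T$, and it is zero when $i+r-1>n-e$. Thus $\omega(x)=\sum_r(1\otimes p)z_r$ defines a linear map
$$\omega\colon\bigoplus_{k\leq n}C^{k-i}\otimes\Gamma_k\longrightarrow\bigoplus_{j=1}^{n-e}C^{j-i+1}\otimes\kk_j.$$
It remains to prove that $\dim\ker\omega\leq\dim V^i$.

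Let $\omega(x)=0$, and assume inductively that $\delta(\sum_{s>r}\phi_s)\in C^{\leq r}\otimes T$. Then $\delta^2=0$ gives $\delta_0z_r=0$. So the coefficients of $z_r$ in a basis of $C^r$ are cycles in $A^+T$. They are boundaries because $(1\otimes p)z_r=0$. Hence $\delta_0\phi_r=-z_r$, and $\delta(\sum_{s\geq r}\phi_s)\in C^{<r}\otimes T$. It follows that $\phi=\sum_r\phi_r$ is a cycle.

If $x_r$ is the highest nonzero component of $x$, then $\phi_r=x_r$, so $(1\otimes\ev)\phi\neq0$. By the claim, $x\mapsto\phi|_{V^i}$ is an injective linear map $\ker\omega\to\Hom(V^i,\Q)$.
\end{proof}

\section{Structural results on Lie algebras of finite depth}

In this section $J=J_{\geq1}$ is a graded Lie algebra, not necessarily of finite type. Ideals, modules and $\Ext$ groups are graded. We call $J$ \emph{bounded} if $J_k=0$ for all large $k$. Its lower central series is $J^1=J$, $J^{t+1}=[J,J^t]$. Note that $J^t\subset J_{\geq t}$.

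\begin{definition}\label{depth}
We say that $J$ has \emph{finite depth} if $\Ext_{UJ}(\Q,F)\neq0$ for some free $UJ$-module $F$ whose degrees are bounded below.
\end{definition}

The usual definition takes $F=UJ$. Allowing other free modules lets us dispense with finite type. For Lie algebras of finite type, the next two lemmas belong to the theory of \cite{FHJLT,FHLT} and \cite[\S\S35--36]{FHT}. We adapt the arguments to our setting.

\begin{lemma}\label{catdepth}
If $Y$ is a simply-connected rational space of finite category, then $J=\pi_*(\Omega Y)$ has finite depth.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be a topological group model for $\Omega Y$, and put $R=C_*(\mathcal G;\Q)$. Then $H(R)=UJ$ by the Milnor--Moore theorem. Let $E_n$ be the $(n+1)$-fold join of $\mathcal G$, where $n=\cat Y$. The Ganea map $E_n/\mathcal G\to B\mathcal G$ has a homotopy section, so $\Q$ is a retract of $C_*(E_n;\Q)$ in the derived category of $R$-modules.

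The join filtration of $C_*(E_n;\Q)$ is finite. Its quotients are quasi-isomorphic to free modules $R\otimes W$, where $W=W_{\geq0}$ has zero differential. Hence $\mathrm{RHom}_R(\Q,R\otimes W)$ has nonzero homology for one such $W$.

Compute this complex with an Eilenberg--Moore resolution of $\Q$ \cite[\S20]{FHT}. It then has a complete exhaustive filtration whose spectral sequence has
$$E_2=\Ext_{UJ}(\Q,UJ\otimes W).$$
If $E_2$ were zero, the complex would be acyclic by the comparison theorem for complete exhaustive filtrations \cite[Theorem 5.5.11]{W}. So $E_2\neq0$.
\end{proof}

\begin{lemma}\label{ideals}
Let $J$ have finite depth.
\begin{enumerate}
\item Every ideal of $J$ has finite depth.
\item Every abelian ideal of $J$ is finite-dimensional.
\item For all large $k$, the centre of $J_{\geq k}$ is zero.
\item If $J$ is bounded, then it is finite-dimensional.
\item If $J$ is unbounded, then so is every $J^t$.
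\end{enumerate}
\end{lemma}

\begin{proof}
Choose $F$ as in Definition \ref{depth}, and $n$ with $\Ext^n_{UJ}(\Q,F)\neq0$.

(1) For an ideal $I$, the module $F$ is free over $UI$. The Hochschild--Serre spectral sequence shows that $\Ext^q_{UI}(\Q,F)\neq0$ for some $q\leq n$.

(2) By (1) we may assume that $J$ is abelian, so that every graded subspace is an ideal. If $I\subset J_{\rm even}$ has finite dimension $r$, then $UI$ is a polynomial algebra and $\Ext^q_{UI}(\Q,F)=0$ for $q<r$. Thus $\dim J_{\rm even}\leq n$.

Suppose that $x_1,x_2,\dots$ are independent homogeneous elements of odd degree. Let $I(r)$ be the span of the first $r$, and let $I=\bigcup_rI(r)$. Free modules over the exterior algebra $UI(r)$ are injective. Hence $\Ext_{UI(r)}(\Q,F)$ equals $x_1\cdots x_rF$, placed in cohomological degree zero. Since $F$ is bounded below, these groups vanish in any fixed bidegree for large $r$. The Chevalley--Eilenberg complex of $I$ with coefficients in $F$ is the inverse limit of those of the $I(r)$, along surjections. The Milnor exact sequence now gives $\Ext_{UI}(\Q,F)=0$, contrary to the proof of (1).

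(3) The centres of the ideals $J_{\geq k}$ are ideals of $J$ that commute with one another. Their sum is bounded by (2).

(4) Extension of scalars to $\mathbb C$ preserves finite depth, because $F$ is a summand of $F\otimes\mathbb C$. Parts (1) and (2) hold over $\mathbb C$ with the same proofs, so we may work over $\mathbb C$. Suppose that $J$ is infinite-dimensional, and let $k$ be maximal with $\dim J_k=\infty$. We can choose independent $x_1,x_2,\ldots\in J_k$ with $[x_i,x_j]=0$ and $[x_i,J_{>k}]=0$ for all $i,j$. Indeed, each choice asks for a nonzero solution of finitely many homogeneous linear and quadratic equations on an infinite-dimensional complement to the previous choices. The span $I$ of the $x_i$ is an abelian ideal of the ideal $I\oplus J_{>k}$. This contradicts (1) and (2).

(5) If $[J,J]$ were bounded, then $J_{\geq k}$ would be abelian for large $k$, contrary to (2). By (1) and induction, every term of the derived series is unbounded. Each $J^t$ contains such a term.
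\end{proof}

The main point of this section is that an equivariant map which lowers degree must eventually vanish. Using modules of polynomial growth to force the vanishing of $\Ext$ is in the spirit of \cite{poly}.

\begin{lemma}\label{centroid}
Let $J$ have finite depth, and let $s\geq0$. Let $\gamma\colon J^{s+1}\to J$ be a linear map that lowers degree by a fixed positive integer and satisfies
$$\gamma[x,y]=[x,\gamma y]\qquad(x\in J,\ y\in J^{s+1}).$$
Then $\gamma(J^t)=0$ for some $t\geq s+1$.
\end{lemma}

\begin{proof}
We have $\gamma(J^{s+t})\subset J^t$ for $t\geq1$. Thus $\gamma^i$ is defined on $J^{is+1}$ and satisfies the same identity as $\gamma$. In particular $\gamma^i(J^t)$ is an ideal for $t>is$. By graded antisymmetry,
\begin{equation}\label{powers}
[\gamma^ix,\gamma^jy]=\pm\gamma^{i+j}[x,y]
\end{equation}
for homogeneous $x,y\in J^{(i+j)s+1}$.

Call $\gamma^i$ \emph{negligible} if it vanishes on some $J^t$. If the ideal $\gamma^i(J^t)$ is abelian for some $t$, then it is bounded by Lemma \ref{ideals}(2). Since $J^u\subset J_{\geq u}$ for all $u$, the power $\gamma^i$ is then negligible. By \eqref{powers}, it follows that $\gamma^i$ is negligible whenever $\gamma^{2i}$ is. All powers above a negligible one are negligible, so it suffices to find one negligible power.

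Choose a free module $F$ and an integer $n$ with $\Ext^n_{UJ}(\Q,F)\neq0$. Fix $t>8ns$. We claim that $\gamma^{4n}x=0$ for every homogeneous $x\in J^t$ of even degree. Granting this, the ideal $\gamma^{4n}(J^t)$ lies in odd degrees. It is therefore abelian, and $\gamma^{4n}$ is negligible.

Suppose that $\gamma^{4n}x\neq0$, and put $x_i=\gamma^{2i}x$ for $0\leq i\leq2n$. These elements are nonzero and have distinct even degrees. They commute by \eqref{powers}, since $[x,x]=0$. So they span an abelian subalgebra $\mathfrak a$, and $S=U\mathfrak a$ is a polynomial ring in $2n+1$ variables. As $\gamma^2$ has even degree,
$$[x_i,[x_j,y]]=\gamma^{2(i+j)}[x,[x,y]]\qquad(y\in J).$$
Thus the adjoint $S$-module $J$ is annihilated by the ideal
$$\mathfrak b=(x_ix_j-x_kx_l:\ i+j=k+l).$$
Two monomials with the same length and the same sum of indices are congruent modulo $\mathfrak b$. Hence the part of $S/\mathfrak b$ of length $\ell$ has dimension at most $2n\ell+1$.

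Let $M_p$ be the $p$th graded exterior power of $J/\mathfrak a$. It is annihilated by the kernel $\mathfrak b_p$ of the iterated diagonal $S\to(S/\mathfrak b)^{\otimes p}$. This map preserves length, so the part of $S/\mathfrak b_p$ of length at most $\ell$ has dimension $O(\ell^{2p})$. Therefore $S/\mathfrak b_p$ has Krull dimension at most $2p$. For $p\leq n$, the graded ideal $\mathfrak b_p$ consequently contains a homogeneous regular sequence of length $2n+1-2p$. This sequence annihilates $M_p$ and is regular on the free $S$-module $F$. Hence
$$\Ext^q_S(M_p,F)=0\qquad\text{for }q<2n+1-2p.$$
The Hochschild--Serre spectral sequence of the subalgebra $\mathfrak a$ \cite{HS} is
$$E_1^{p,q}=H^q(\mathfrak a;\Hom(M_p,F))=\Ext_S^q(M_p,F)\ \Longrightarrow\ \Ext_{UJ}^{p+q}(\Q,F).$$
If $p+q=n$, then $q<2q+1=2n+1-2p$. So $\Ext^n_{UJ}(\Q,F)=0$, a contradiction. This proves the claim.
\end{proof}

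\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $G_m(X)\neq0$. Call a subideal of $\g$ \emph{large} if it is unbounded and has finite depth. By Lemma \ref{ideals}(4), we must show that no subideal is large. By the same lemma, if $J$ is large, then so are all $J_{\geq k}$ and all $J^t$.

Assume that a large subideal exists. We show by induction on $r$ that $Z(r)$ contains one. This is clear for $r=0$.

Let $r\geq1$, and let $J\subset Z(r-1)$ be large. Replacing $J$ by some $J_{\geq k}$, we may assume that $J$ has zero centre and lies in degrees at least $r+2$. Since $J$ is a subideal, $(\ad J)^s\g\subset J$ for some $s$.

Choose a basis $c_1,\dots,c_b$ of $C^r$. Let $\mathcal R$ be the graded vector space whose elements of degree $k\geq r+2$ are the tuples
$$\big(\cl{\Phi(1)},o_{c_1}(\Phi),\dots,o_{c_b}(\Phi)\big)\in J_k\oplus\g_{k-r-1}^{\oplus b},$$
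where $\Phi\colon P_{r-1}\to T$ is a morphism of degree $k$ with $\cl{\Phi(1)}\in J$. It has three properties.
\begin{enumerate}
\item The first projection $\mathcal R\to J$ is onto, because $J\subset Z(r-1)$.
\item The space $\mathcal R$ is stable under the coordinatewise action of $\ad J$. This follows from \eqref{equivariant}, since $J$ lies in degrees at least $r+2$.
\item If $(0,\beta_1,\dots,\beta_b)\in\mathcal R$, then $[J,\beta_i]=0$ for all $i$, by Lemma \ref{pairing}(2).
\end{enumerate}

Put $\mathcal R'=(\ad J)^s\mathcal R\subset\mathcal R$. All coordinates of its elements lie in $J$, and its first projection has image $J^{s+1}$. This projection is injective by (3), since $J$ has zero centre. Hence $\mathcal R'$ is the graph of linear maps
$$\gamma_1,\dots,\gamma_b\colon J^{s+1}\longrightarrow J.$$
They lower degree by $r+1$. They commute with $\ad J$ because $\mathcal R'$ is stable under $\ad J$.

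By Lemma \ref{centroid}, all the $\gamma_i$ vanish on some $J^t$ with $t\geq s+1$. Each homogeneous element of $J^t$ is therefore of the form $\cl{\Phi(1)}$ for a morphism $\Phi\colon P_{r-1}\to T$ whose obstructions vanish. Thus $J^t\subset Z(r)$, which completes the induction.

Now take a large subideal $J\subset Z(m-1)$. By Lemma \ref{abelian}, the unbounded ideal $J_{>m}$ is abelian. This contradicts Lemma \ref{ideals}(2).

For the converse, let $J$ be finite-dimensional, and choose $N\geq1$ with $J_{>N}=0$. Then $M=UJ/(UJ)_{>N}$ is a faithful finite-dimensional $J$-module. Put $V^i=M_{N+2-i}$, and let $X$ have minimal model $(\Lambda V,0)$. Then $G_*(X)=\pi_*(X)\neq0$. The action on $V$ extends to an action by derivations, which embeds $J$ in the bounded Lie algebra $\g=T_{\geq1}$. The chain of subalgebras $J+\g_{\geq k}$ shows that $J$ is a subideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
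We use the spaces of cycles $\Gamma_k\cong G_k(X)$ from the proof of Lemma \ref{count}. Every $v\in V^e$ is a cocycle. So for $k>e$ and $\alpha\in\Gamma_k$, the cycle $v\alpha$ defines a class in $\kk_{k-e}$.

\emph{Case 1: $g_e\geq2$.} Choose $\theta_i\in\Gamma_e$ and $v_j\in V^e$ with $\theta_i(v_j)=\delta_{ij}$ for $1\leq i,j\leq g_e$. Let $k>e$ and $\alpha_j\in\Gamma_k$, and suppose that $\sum_jv_j\alpha_j$ is a boundary. Its bracket with $\theta_i$ is then a boundary, and lies in $\alpha_i+A^+T$ by \eqref{leibniz}. Hence $\ev\alpha_i=0$, so $\alpha_i=0$. This proves that $\kappa_{k-e}\geq g_eg_k$. With $t=\sum_{e<k\leq n}g_k\geq1$, we obtain
$$\sum_{j=1}^{n-e}\kappa_j\geq g_et\geq g_e+t-1,$$
as required.

\emph{Case 2: $g_e\leq1$.} Put $\kappa_0=0$ and
$$f(n)=\sum_{k=e}^n(g_k-\kappa_{k-e})\in\mathbb Z\cup\{-\infty\}.$$
We show that $f(n)\leq1$ for all $n\geq e$. Suppose not, and take the least $n$ with $f(n)\geq2$. Then $n>e$, the numbers $\kappa_j$ with $j\leq n-e$ are finite, and $g_n>\kappa_{n-e}$.

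Fix $0\neq v\in V^e$. Since $g_n>\kappa_{n-e}$, there are $0\neq\theta\in\Gamma_n$ and $\psi\in T_{n-e+1}$ with $v\theta=D\psi$. Choose $y\in V^n$ with $\theta(y)=1$. Then $v=d\psi(y)\pm\psi(dy)$. If $\ev\psi$ were zero, the right side would be decomposable. Hence $V^{n-e+1}\neq0$, and so
\begin{equation}\label{nonzero}
C^{n-e}\neq0,\qquad\text{where }1\leq n-e\leq n-2.
\end{equation}

Write $s_r=\dim C^{\leq r}$ and $\sigma=s_{n-2}-1$. Then $\dim V^{<n}\leq\sigma$. Summing Lemma \ref{count} over $2\leq i\leq n-1$ gives
\begin{equation}\label{summed}
\sum_{k=e}^{n-1}g_ks_{k-2}+g_n\sigma\leq\sigma+\sum_{k=e}^n\kappa_{k-e}\,s_{k-e-1}.
\end{equation}
Put $w_k=\min(s_{k-2},\sigma)$ for $e\leq k\leq n$. By \eqref{nonzero}, we have $1\leq s_{n-e-1}\leq\sigma$. It follows that
$$1=w_e\leq w_{e+1}\leq\dots\leq w_n=\sigma\qquad\text{and}\qquad s_{k-e-1}\leq w_k.$$
Thus \eqref{summed} implies $\sum_{k=e}^n(g_k-\kappa_{k-e})w_k\leq\sigma$. On the other hand, $f(k)\leq1$ for $k<n$, so summation by parts gives
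\begin{align*}
\sum_{k=e}^n(g_k-\kappa_{k-e})w_k&=f(n)w_n-\sum_{k=e}^{n-1}f(k)(w_{k+1}-w_k)\\
&\geq2\sigma-(\sigma-1)=\sigma+1.
\end{align*}
This is a contradiction.

The last assertion of the theorem follows from $\dim\g=\dim\kk+\dim G_*(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $Y=\B(X)$. We may assume that $c=\cat Y$ is finite and that $G_*(X)\neq0$. By Lemma \ref{catdepth}, $\g$ has finite depth. By Theorem \ref{thm3}, it is finite-dimensional. Theorem \ref{catfacts}(2) now shows that $Y$ is elliptic, which proves the second assertion. It also gives $\dim\g\leq2c$.

If $G_*(X)\neq G_e(X)$, then $2\dim G_*(X)-1\leq2c$ by Theorem \ref{thm4}. Hence $\dim G_*(X)\leq c$.

Suppose instead that $G_*(X)=G_e(X)\cong\Q^r$. Since $dV^e=0$, repeated use of Theorem \ref{split} gives $X\simeq K(\Q^r,e)\times X'$. The product of $X'$ with the path fibration of $K(\Q^r,e+1)$ has fibre $X$ and injective connecting homomorphism. Its classifying map $K(\Q^r,e+1)\to Y$ is therefore injective on homotopy groups. The cup-length bound and Theorem \ref{catfacts}(1) give $r\leq\cat K(\Q^r,e+1)\leq c$.
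\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $Y=\B(X)$ and $N=q-1$, so that $\g_{\rm even}=\g_N\neq0$. We first observe that
\begin{equation}\label{square}
[x,x]\neq0\quad\text{for every nonzero }x\in\g_j\text{ with $j$ odd and }j\geq N/2.
\end{equation}
Suppose that $[x,x]=0$, and consider the corresponding map $S^{j+1}\to Y$. The obstructions to extending it over the James construction $\Omega S^{j+2}$ lie in $\g_{p(j+1)-2}$ for $p\geq2$. The first is $\pm[x,x]$, and the others have even degree greater than $N$. So we obtain a map $K(\Q,j+1)\to Y$ that is injective on homotopy groups. Its source has infinite category, contrary to Theorem \ref{catfacts}(1). This proves \eqref{square}. In particular,
\begin{equation}\label{gap}
\g_j=0\qquad\text{for }j>N/2,\ j\neq N.
\end{equation}

Suppose that $G_m(X)\neq0$ with $m\neq N$. Then $m$ is odd and $3\leq m\leq N/2$. Choose a cycle $\theta\in T_m$ and $y\in V^m$ with $\theta(y)=1$, and choose $0\neq\eta\in\g_N$. A cycle representing $\eta$ extends to a morphism $\Phi\colon P_{m-2}\to T$. Indeed, the successive obstructions have degrees between $N-m+1$ and $N-2$, so they vanish by \eqref{gap}. Put $\xi=\Phi(d\overline y)$. This is a cycle of degree $N-m$ in $A^+T$.

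Let $\zeta\in T_m$ be any cycle. The morphism $\zeta*\Phi$ has degree $N+m$, and $H_j(T)=0$ for $N+2\leq j\leq N+m$. Its obstructions vanish by Lemma \ref{homotopy}(2). Since $N$ is even, \eqref{defect} becomes
$$[\cl\zeta,\cl\xi]=\zeta(y)\,\eta.$$
Taking $\zeta=\theta$ shows that $\cl\xi\neq0$, so $m=N/2$ by \eqref{gap}. We may therefore take $\zeta=\xi$. As $\ev\xi=0$, this gives $[\cl\xi,\cl\xi]=0$, which contradicts \eqref{square}. Hence $G_k(X)=0$ for $k\neq N$.

The subalgebra $\kk$ now contains $\g_{<N}$. If $\g_N$ is spanned by brackets, then $\kk=\g$ and $G_*(X)=0$. This applies to $S^{2n}$, with $q=4n-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A wedge of at least two spheres has finite category and is not elliptic. The same holds for a closed simply-connected $4$-manifold with $b_2\geq3$. Theorem \ref{thm1} applies to these spaces. In the remaining non-contractible cases of (1) and (2), the odd rational homotopy lies in one degree and is spanned by Whitehead products. So Theorem \ref{thm2} applies.

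For (3), let $F$ be the rationalized fibre and put $J=\pi_*(\Omega F)$. Then $J$ is unbounded and has finite depth. The image of $J\to\g$ is an ideal. Up to a shift of degree, the kernel is contained in $G_*(F)$, which is finite-dimensional by Theorem \ref{catfacts}(3). Thus for large $k$, the Lie algebra $J_{\geq k}$ embeds in $\g$ as an infinite-dimensional ideal of finite depth. By Theorem \ref{thm3}, $G_*(X)=0$.
\end{proof}

\begin{remark}\label{recover}
Let $X$ be $\pi$-finite with top homotopy degree $N$, and suppose that $\g$ lies in degrees $N-1$ and $N$. Then $\kk=0$ for degree reasons. By Theorem \ref{thm4}, either $\dim\g=1$ or $e=N$, and in the second case $X$ is an Eilenberg--MacLane space. This recovers Theorems 1.2 and 1.3 of \cite{BLZ}.
\end{remark}

\begin{remark}
By Corollary \ref{cor}(1), if $\dim G_*(X)=\cat\B(X)=1$, then $\B(X)$ is rationally an odd-dimensional sphere. We have not determined the cases of equality in higher category, nor which elliptic spaces occur as $\B(X)$ with $G_*(X)\neq0$.
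\end{remark}

\end{document}
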